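\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsfonts}
\newtheorem{Th}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\finishproof}{\hfill $\Box$ \vspace{4mm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}

\begin{document}

\title{On the Injectivity of the Radon Transform\\ for Liouville Billiard Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Popov and Topalov proved that a symmetric continuous function on the boundary of a
three-dimensional Liouville billiard table of classical type is determined by its averages over
the Liouville tori. We give a short proof. Instead of integrating over individual tori, we
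integrate powers of one first integral over ellipses in the cotangent planes of the boundary.
This gives the moments of the function directly. The same formula shows that the tori in an
arbitrarily thin layer near the unit cosphere bundle are sufficient.
\end{abstract}

\section{Introduction}

The subject of this note is a uniqueness theorem in the integral geometry of integrable
billiards. Let $(X,g)$ be a Liouville billiard table (L.B.T.) of classical type, $\dim X=3$, with
boundary $\Ga$. The definition is recalled in Sect.\,\ref{sec:LBT}; the model example is the solid
ellipsoid in $\R^3$ with three distinct axes. A group $G\cong(\Z/2\Z)^3$ acts on $\Ga$ by
isometries. For the ellipsoid it is generated by the reflections in the coordinate planes.

The billiard ball map $B$ acts on the open coball bundle
$B^*\Ga=\{\xi\in T^*\Ga:\|\xi\|_g<1\}$ and has two commuting integrals $h_1$, $h_2$. Let $\cF$ be
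the family of its Liouville tori. Write $n_g$ for the inward unit normal to $\Ga$, and
$\pi^+(\xi)$ for the unit covector of $X$ that extends $\xi\in B^*\Ga$ and is positive on $n_g$.
Throughout, $\mu$ is one of the two densities
\begin{equation}\label{e:mu}
\mu\equiv 1\qquad\mbox{or}\qquad
\mu(\xi)=\langle\pi^+(\xi),n_g\rangle^{-1}=(1-\|\xi\|_g^2)^{-1/2}.
\end{equation}
We regard functions on $\Ga$ as functions on $B^*\Ga$ that are constant on the fibers. The
{\em Radon transform} of $K\in C(\Ga)$ assigns to $\La\in\cF$ the average $\cR_{K,\mu}(\La)$ of
$K\mu$ over $\La$ with respect to the Leray form.

\vspace{0.3cm}
\noindent{\large\bf Problem.} Is a $G$-invariant function $K\in C(\Ga)$ determined by
$\cR_{K,\mu}$?
\vspace{0.3cm}

\noindent The answer is the main theorem of Popov and Topalov \cite[Theorem 2]{PT4}.

\begin{Th}\label{Th:main}
Let $(X,g)$ be a three-dimensional L.B.T. of classical type and let $\mu$ be either density in
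\eqref{e:mu}. A $G$-invariant function $K\in C(\Ga)$ whose Radon transform $\cR_{K,\mu}$ vanishes
on $\cF$ is identically zero.
\end{Th}

The table need not be analytic. The two-dimensional counterpart goes back to Guillemin and Melrose
\cite{GM} for the ellipse, and was extended to Liouville billiard tables in \cite{PT1,PT3}.

For applications one needs uniqueness from fewer tori. The roots $\ka_1\le\ka_2$ of the polynomial
\begin{equation}\label{e:P}
P_\xi(t):=t^2-h_1(\xi)\,t+h_2(\xi),\qquad \xi\in B^*\Ga,
\end{equation}
are real and constant on each torus. In terms of constants $\nu_3<0<\nu_1<\nu_0$ attached to the
table, they satisfy $\ka_1>\nu_3$ and $0\le\ka_2\le\nu_0$. Moreover, $\ka_1\to\nu_3$ exactly when
$\|\xi\|_g\to1$ (see Sect.\,\ref{subsec:fiber}). The {\em boundary tori} of \cite{PT4} form the
family $\cF_b\subset\cF$ defined by $\ka_1<0$ and $\ka_2\notin\{0,\nu_1,\nu_0\}$.

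\begin{Th}\label{Th:layer}
Let $(X,g)$ and $\mu$ be as in Theorem \ref{Th:main}, and let $\nu_3\le a<b\le0$. If $K\in C(\Ga)$
is $G$-invariant and $\cR_{K,\mu}(\La)=0$ for all $\La\in\cF_b$ on which $a<\ka_1<b$, then
$K\equiv0$.
\end{Th}

The case $(a,b)=(\nu_3,0)$ is \cite[Theorem 4.1]{PT4}, and the general case is implicit in the proof
given there. Combined with the non-degeneracy of the frequency map, a separate matter that is not
treated here, this result leads in \cite{PT4} to uniqueness from periodic orbits and to spectral
rigidity of the Robin problem. Injectivity is used again in \cite{PT5} to obtain infinitesimal
spectral rigidity of the ellipsoid.

The proof in \cite{PT4}, which is the only earlier one known to us, parameterizes the tori case by
case and writes the Radon transform as singular double integrals. These are averaged in $\ka_2$ and
expanded in $\ka_1$. The resulting kernels are identified with products of Legendre polynomials,
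and the moments of $K$ are extracted by Adams' product formula.

None of these steps is needed below. The idea is as follows. If $\cR_{K,1}=0$, then $K$ is
orthogonal on $B^*\Ga$ to every integrable function of $h_1$ and $h_2$, in particular to the powers
of the positive part of $P_\xi(t)$. For $\nu_3<t<0$ the set $\{P_\xi(t)>0\}$ meets a cotangent plane
in an ellipse, and the integral of a power of $P_\xi(t)$ over this ellipse is elementary (Lemma
\ref{Lem:ellipse}). The exponents $k-\frac12$, $k=0,1,\dots$, give the moments of $K$ at once and
prove Theorem \ref{Th:main}. The exponents $k$, followed by differentiation in $t$, prove Theorem
\ref{Th:layer}.

Several ingredients are borrowed. From \cite{PT4} come the polynomial \eqref{e:P}, the absorption of
$\mu$ into $K$, the concluding use of the Stone--Weierstrass theorem and, for Theorem
\ref{Th:layer}, analytic continuation along the negative axis. In the variables $\ka_1,\ka_2$, our
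integral over an ellipse is a special case of the Dixon--Anderson integral \cite{Anderson,Dixon}.
The last step for Theorem \ref{Th:main} is the classical recovery of a planar measure from
infinitely many projections (cf.\ \cite{Renyi}). Producing polynomial factors by differentiation, as
we do for Theorem \ref{Th:layer}, is a device from Helgason's proof of the support theorem
\cite[Chap.\,I, \S\,2]{Helgason}. All of these steps are carried out in full. The only result we
take from \cite{PT4} is the construction of the tables, which the statements presuppose.

Sect.\,\ref{sec:set-up} defines the Radon transform and records the orthogonality relation.
Sect.\,\ref{sec:LBT} describes the tables and computes the integral over an ellipse. Both theorems
are proved in Sect.\,\ref{sec:rigidity}.

\section{Liouville tori and the Radon transform}\label{sec:set-up}

Let $\om$ be the canonical symplectic form on $B^*\Ga$. Put $dv:=\frac12|\om\wedge\om|$, so that
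$dv=d\te_1d\te_2\,dp_1dp_2$ in canonical coordinates. Let $h=(h_1,h_2):B^*\Ga\to\R^2$ be a pair of
smooth Poisson commuting integrals of $B$. In this section we assume that
\begin{equation}\label{e:standing}
dh_1\wedge dh_2\ne0\ \mbox{ almost everywhere,\quad and each $L_c:=h^{-1}(c)$ is compact.}
\end{equation}
Both properties are checked for L.B.T.s in Sect.\,\ref{subsec:fiber}.

A {\em Liouville torus} is a connected component of some $L_c$ on which $dh_1\wedge dh_2$ has no
zeros. If $c$ is a regular value of $h$, then $L_c$ is a finite union of Liouville tori. These are
permuted by $B$, so each is invariant under a power of $B$. The {\em Leray form} $\lambda$ is the
restriction to the regular part of $L_c$ of any $2$-form $\beta$ such that
$\om\wedge\om=\beta\wedge dh_1\wedge dh_2$. The Radon transform is
\[
\cR_{K,\mu}(\La):=\Big(\int_\La|\lambda|\Big)^{-1}\int_\La K\mu\,|\lambda|\,,\qquad \La\in\cF .
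\]

\begin{Lemma}\label{Lem:Fubini}
Let $K\in C(\Ga)$, and let $\Phi$ be a Borel function on $\R^2$ such that $\Phi(h)\in L^1(dv)$.
Suppose that, for almost every $c$ with $\Phi(c)\neq0$, the transform $\cR_{K,1}$ vanishes on the
Liouville tori in $L_c$. Then $\int_{B^*\Ga}K\,\Phi(h)\,dv=0$.
\end{Lemma}
{\em Proof of Lemma \ref{Lem:Fubini}.}
On the open set of full measure where $dh_1\wedge dh_2\neq0$, the functions $h_1,h_2$ can be
completed to local coordinates. Fubini's theorem and a partition of unity give
\[
2\int_{B^*\Ga}K\,\Phi(h)\,dv=\int_{\R^2}\Phi(c)\Big(\int_{L_c}K\,|\lambda|\Big)\,dc .
\]
By Sard's theorem, $L_c$ is a finite (possibly empty) union of Liouville tori for almost every $c$.
Hence the integrand on the right vanishes almost everywhere.
\finishproof

\section{Liouville billiard tables}\label{sec:LBT}

\subsection{The tables and their symmetries}

We recall the definition from \cite[\S\,3.1]{PT4}; see also \cite{PT2}. Given $\om_1,\om_2,N>0$, let
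$X$ be the quotient of $(\R/\om_1\Z)\times(\R/\om_2\Z)\times[-N,N]$ by the involutions
\[
\sigma_1(\te)=(-\te_1,\,\om_2/2-\te_2,\,\te_3),\qquad \sigma_2(\te)=(\te_1,-\te_2,-\te_3).
\]
A table of classical type is specified by smooth even functions $\varphi_k(\te_k)$, $k=1,2,3$, on
the three factors, subject to the following conditions:
\begin{itemize}
\item[(i)] for $k=1,2$, $\varphi_k(\om_k/2-\te_k)=\varphi_k(\te_k)$, $\varphi_k''(0)>0$, and
$\varphi_k'>0$ on $(0,\om_k/4)$;
\item[(ii)] $\varphi_3(0)=0$, and $\varphi_3'<0$ on $(0,N]$;
\item[(iii)] $\varphi_1^{(2l)}(0)=(-1)^l\varphi_2^{(2l)}(\om_2/4)$ and
$\varphi_2^{(2l)}(0)=(-1)^l\varphi_3^{(2l)}(0)$ for all $l\ge0$.
\end{itemize}
The ranges of $\varphi_1,\varphi_2,\varphi_3$ are thus intervals $[\nu_1,\nu_0]$, $[0,\nu_1]$,
$[\nu_3,0]$, where $\nu_3=\varphi_3(N)$. The metric is
\[
g=\sum_{k=1}^3\Pi_k\,d\te_k^2,\qquad \Pi_k:=\prod_{j\ne k}|\varphi_k-\varphi_j| .
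\]
With $p_k$ the momentum conjugate to $\te_k$, the Hamiltonian $H$ and the integrals $I_1,I_2$ are
defined by the identity in $t$
\begin{equation}\label{e:Stackel}
t^2H-t\,I_1+I_2=\sum_{k=1}^3\frac{p_k^2}{\Pi_k}\prod_{j\neq k}(t-\varphi_j).
\end{equation}
By \cite[Proposition 3.3]{PT4}, $X$ has a smooth structure in which the $\te_k$ are local
coordinates off the branch locus, $g$ extends to a smooth Riemannian metric, and $H,I_1,I_2$ extend
to smooth Poisson commuting integrals of the billiard flow. The integrals of $B$ are
$h_j:=I_j\circ\pi^+$, $j=1,2$.

The boundary $\Ga$ is the quotient of the torus $\{\te_3=N\}$ by $\sigma_1$. The group $G$ is
generated by the three reflections $\te_1\mapsto-\te_1$, $\te_1\mapsto\om_1/2-\te_1$ and
$\te_2\mapsto-\te_2$. The functions $x_1:=\varphi_1(\te_1)$ and $x_2:=\varphi_2(\te_2)$ are
continuous and $G$-invariant on $\Ga$, and $x_1\ge x_2\ge0$. Equality $x_1=x_2$ holds only at the
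four branch points, whose complement we denote by $\Ga_0$. The density $d\te:=d\te_1d\te_2$ on
$\Ga_0$ defines a finite measure on $\Ga$. Set
\begin{equation}\label{e:q}
s:=x_1+x_2,\qquad r:=x_1x_2,\qquad q(t):=(x_1-t)(x_2-t)=t^2-st+r .
\end{equation}
Note that $q(t)\ge t^2>0$ on $\Ga$ when $t<0$.

\begin{Lemma}\label{Lem:moments}
Let $K\in C(\Ga,\R)$ be $G$-invariant, and let $w\in C(\Ga,\R)$ be positive on $\Ga_0$. If
$\int_\Ga f(s,r)\,Kw\,d\te=0$ for every polynomial $f$, then $K\equiv0$.
\end{Lemma}
{\em Proof of Lemma \ref{Lem:moments}.}
The lifts of $K,s,r$ to the torus are invariant under $\sigma_1$ and the three reflections, hence
also under $\te_2\mapsto\om_2/2-\te_2$. These maps bring every point into
$Q=[0,\om_1/4]\times[0,\om_2/4]$. The pair $(s,r)$ determines $x_1\ge x_2$, so by (i) it separates
the points of $Q$. By the Stone--Weierstrass theorem, $K$ is a uniform limit of polynomials in $s,r$
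on $Q$, and therefore on $\Ga$. Thus $\int_\Ga K^2w\,d\te=0$.
\finishproof

\subsection{Integration over the cotangent planes}\label{subsec:fiber}

Let $\xi=(\te_1,\te_2;p_1,p_2)\in B^*\Ga$ lie over $\Ga_0$. Evaluating \eqref{e:Stackel} at
$\pi^+(\xi)$, where $H=1$, and taking $t=x_1$ and $t=x_2$, we get
\begin{equation}\label{e:values}
P_\xi(x_1)=p_1^2,\qquad P_\xi(x_2)=-p_2^2 .
\end{equation}
A monic quadratic polynomial is determined by two of its values, so
\begin{equation}\label{e:ellipse}
P_\xi(t)=q(t)\left(1-\frac{p_1^2}{(x_1-x_2)(x_1-t)}-\frac{p_2^2}{(x_1-x_2)(x_2-t)}\right).
\end{equation}
By \eqref{e:values} the roots of $P_\xi$ are real and interlace with $x_2,x_1$. For $t=\nu_3$ the two
denominators in \eqref{e:ellipse} are $\Pi_1$ and $\Pi_2$. Hence
\begin{equation}\label{e:norm}
\ka_1\le x_2\le\ka_2\le x_1,\qquad P_\xi(\nu_3)=q(\nu_3)\,(1-\|\xi\|_g^2).
\end{equation}
By continuity, \eqref{e:norm} holds on all of $B^*\Ga$. In particular $0\le\ka_2\le\nu_0$. So for
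$t<0$ we have $P_\xi(t)>0$ if and only if $\ka_1>t$, and $\ka_1-\nu_3$ lies between two positive
constant multiples of $1-\|\xi\|_g^2$.

It follows that each $L_c$ stays away from $\{\|\xi\|_g=1\}$ and is therefore compact. Also,
\eqref{e:values} shows that on a fiber over $\Ga_0$ the map $h$ is an invertible affine function of
$(p_1^2,p_2^2)$, so $dh_1\wedge dh_2\neq0$ where $p_1p_2\neq0$. This verifies \eqref{e:standing}.

Both theorems rest on the following formula.

\begin{Lemma}\label{Lem:ellipse}
For $K\in C(\Ga)$, $\nu_3<t<0$ and $\alpha>-1$,
\begin{equation}\label{e:key}
\int_{\{\ka_1>t\}}K\,P_\xi(t)^\alpha\,dv
=\frac{\pi}{\alpha+1}\int_\Ga q(t)^{\alpha+1/2}\,K\,(x_1-x_2)\,d\te ,
\end{equation}
and the integrals converge absolutely.
\end{Lemma}
{\em Proof of Lemma \ref{Lem:ellipse}.}
Fix a point of $\Ga_0$. The bracket in \eqref{e:ellipse} is positive precisely inside the ellipse
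with semi-axes $a_j=\sqrt{(x_1-x_2)(x_j-t)}$, $j=1,2$. This ellipse shrinks as $t$ increases, and
for $t=\nu_3$ it bounds the unit coball. Its whole interior $E$ therefore lies in $B^*\Ga$ and is the
fiber of $\{\ka_1>t\}$. Since $a_1a_2=(x_1-x_2)\sqrt{q(t)}$, the substitution $p_j=a_ju_j$ gives
\[
\int_EP_\xi(t)^\alpha\,dp_1dp_2
=a_1a_2\,q(t)^\alpha\int_{|u|<1}(1-|u|^2)^\alpha\,du
=\frac{\pi}{\alpha+1}\,(x_1-x_2)\,q(t)^{\alpha+1/2}.
\]
The right side is bounded on $\Ga$. Multiply by $K$ and integrate against $d\te$.
\finishproof

\section{Proof of Theorem \ref{Th:main} and Theorem \ref{Th:layer}}\label{sec:rigidity}

We may assume that $K$ is real. We may also assume that $\mu\equiv1$. Indeed, by \eqref{e:norm} the
second density in \eqref{e:mu} equals $\sqrt{q(\nu_3)}\big/\sqrt{P_\xi(\nu_3)}$. The denominator is
constant on each torus, and the numerator is a positive continuous $G$-invariant function on $\Ga$,
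so it suffices to replace $K$ by $K\sqrt{q(\nu_3)}$. Introduce the finite signed measure
\[
dm:=K\,(x_1-x_2)\,d\te .
\]

\noindent{\em Proof of Theorem \ref{Th:main}.}
The integrand on the left of \eqref{e:key}, extended by zero, is $K$ times a function of $h$. By
Lemma \ref{Lem:Fubini} its integral vanishes. Taking $\alpha=k-\frac12$, we obtain
\[
\int_\Ga q(t)^k\,dm=0,\qquad \nu_3<t<0,\quad k=0,1,2,\dots
\]
Since $r-st=q(t)-t^2$, the binomial theorem gives $\int_\Ga(r-st)^k\,dm=0$ for the same $t$ and $k$.
Comparing coefficients of $t$, we find $\int_\Ga s^jr^{k-j}\,dm=0$ for $0\le j\le k$. Lemma
\ref{Lem:moments} with $w=x_1-x_2$ yields $K\equiv0$.
\finishproof

\noindent{\em Proof of Theorem \ref{Th:layer}.}
For a polynomial $f=f(s,r)$ and an integer $k\ge0$, put
\[
M_k[f](t):=\int_\Ga f\,q(t)^{k+1/2}\,dm,\qquad t<0 .
\]
Since $x_1,x_2\ge0$, these functions extend holomorphically to $\mathrm{Re}\,t<0$ and may be
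differentiated under the integral sign. We claim that {\em each $M_k[f]$ coincides on $(a,b)$ with a
polynomial in $t$}.

First let $f=1$, and take $\alpha=k$ and $t\in(a,b)$ in \eqref{e:key}. By Lemma \ref{Lem:Fubini},
the region $\{t<\ka_1<b\}$ contributes nothing to the left side. (The values of $h$ with
$\ka_2\in\{0,\nu_1,\nu_0\}$, which are excluded from $\cF_b$, lie on three lines and form a null
set.) Hence
\[
M_k[1](t)=\frac{k+1}{\pi}\int_{\{\ka_1\ge b\}}K\,(t^2-h_1t+h_2)^k\,dv,\qquad a<t<b .
\]
The domain of integration does not depend on $t$, so this is a polynomial. Next, the identities
$s=2t-q'(t)$ and $r=q(t)-t^2+ts$ give
\begin{align*}
M_k[sf]&=2t\,M_k[f]-\frac{2}{2k+3}\,M_{k+1}[f]',\\
M_k[rf]&=M_{k+1}[f]-t^2M_k[f]+t\,M_k[sf].
\end{align*}
Thus, if the claim holds for $f$ and all $k$, it holds for $sf$ and $rf$ and all $k$. By induction
and linearity it holds for every $f$.

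Finally, $\partial_t^2\sqrt{q(t)}=-\frac14(x_1-x_2)^2q(t)^{-3/2}$, so
\[
M_0[f]''(t)=-\frac14\int_\Ga f\,(x_1-x_2)^2\,q(t)^{-3/2}\,dm .
\]
This function is a polynomial on $(a,b)$, and hence on $(-\infty,0)$ by analyticity. It tends to zero
as $t\to-\infty$, because $q(t)\ge t^2$. So it vanishes identically, for every $f$. Taking $t=-1$ and
applying Lemma \ref{Lem:moments} with $w=(x_1-x_2)^3q(-1)^{-3/2}$, we conclude that $K\equiv0$.
\finishproof

\end{document}
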